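\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title{A short proof of unconditional uniqueness for the infinite radial Chern-Simons-Schr\"odinger hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of X.~Chen and P.~Smith that admissible solutions of the infinite radial Chern-Simons-Schr\"odinger hierarchy are unique in $L^\infty_t\mathfrak{H}^{2/3}_{\mathrm{rad}}$. We measure density matrices in a norm for which the time-integrated collision operator is bounded uniformly in the number of particles. Uniqueness then follows from a scalar recursion, with no Duhamel-Born expansion, board game, or tree graphs. The same proof covers every equivariance index.
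\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Chern-Simons-Schr\"odinger system}

The Chern-Simons-Schr\"odinger system \cite{JP} couples a wave function $\phi$ on $\R^2$ to a gauge field $A$ that $\phi$ itself generates. Take the Coulomb gauge, and suppose that $\phi=e^{im\theta}u(t,r)$ in polar coordinates, where $m\in\mathbb{Z}$ is fixed. The field equations can then be integrated \cite{LS}. For a radial density $\rho$, put
\begin{equation}\label{fields}
A_\theta(r)=-\frac12\int_0^r\rho(s)\,s\,ds,\qquad
A_0(r)=-\int_r^\infty (m+A_\theta(s))\rho(s)\frac{ds}{s},\qquad
a_\rho=A_0+\frac{2mA_\theta+A_\theta^2}{r^2}.
\end{equation}
With coupling constant $g\in\R$, the system becomes
\begin{equation}\label{CSS}
(i\partial_t+\Delta)\phi=a_{|\phi|^2}\,\phi-g|\phi|^2\phi .
\end{equation}
The radial case is $m=0$.

\subsection{The infinite hierarchy}

We identify an operator $\Gamma$ on $L^2(\R^{2k})$ with its kernel $\Gamma(\mathbf{x}_k,\mathbf{x}_k')$, and call it \emph{symmetric} if it commutes with all permutations of the particles. Bosonic density matrices are symmetric in this sense. The hierarchy associated with \eqref{CSS} is
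\begin{equation}\label{hier}
i\partial_t\gamma^{(k)}+\sum_{j=1}^k[\Delta_{x_j},\gamma^{(k)}]
=\cA_{a_\rho}\gamma^{(k)}-gB_{k+1}\gamma^{(k+1)},\qquad k\ge1,
\end{equation}
where $\rho(t,x)=\gamma^{(1)}(t,x,x)$ and
\[
\cA_V\Gamma=\sum_{j=1}^k\big(V(x_j)-V(x_j')\big)\Gamma,\qquad
B_{k+1}\Gamma=\sum_{j=1}^k\Tr_{k+1}[\delta(x_j-x_{k+1}),\Gamma].
\]
As usual, $\delta$ is the limit of standard mollifiers $\eta_n$. For our solutions this amounts to restricting the kernel to a diagonal (Remark \ref{rem:diag}). The hierarchy is nonlinear, because $a_\rho$ depends on $\gamma^{(1)}$. For $m=0$ it is the infinite radial hierarchy of Chen and Smith \cite{CS}.

\subsection{Main results}

Write
\[
U^{(k)}(t)=e^{it(\Delta_{\mathbf{x}_k}-\Delta_{\mathbf{x}_k'})},\qquad
\cD F(t)=-i\int_0^tU^{(k)}(t-s)F(s)\,ds .
\]
A \emph{mild solution} on $[0,T)$ is a sequence of symmetric nonnegative trace class operators $\gamma^{(k)}(t)$, measurable in $t$, such that
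\begin{equation}\label{mild}
\gamma^{(k)}(t)=U^{(k)}(t)\gamma^{(k)}(0)+\cD\big(\cA_{a_\rho}\gamma^{(k)}-gB_{k+1}\gamma^{(k+1)}\big)(t).
\end{equation}
It is \emph{admissible} if $\Tr\gamma^{(k)}=1$ and $\gamma^{(k)}=\Tr_{k+1}\gamma^{(k+1)}$ for all $k$ and $t$. It belongs to $L^\infty_{[0,T)}\mathfrak{H}^{2/3}_m$ if its kernels have the form $\prod_je^{im(\theta_j-\theta_j')}u_k(t,\mathbf{r}_k,\mathbf{r}_k')$ and there is an $M$ with
\begin{equation}\label{energy}
\sup_{0\le t<T}\Tr\Big|\prod_{j=1}^k(1-\Delta_{x_j})^{1/3}(1-\Delta_{x_j'})^{1/3}\gamma^{(k)}(t)\Big|\le M^{2k},\qquad k\ge1 .
\end{equation}
Thus $\mathfrak{H}^{2/3}_0$ is the space $\mathfrak{H}^{2/3}_{\mathrm{rad}}$ of \cite{CS}.

\begin{thm}[Uniqueness for the hierarchy]\label{thm:main}
Let $g\in\R$ and $m\in\mathbb{Z}$. Two admissible mild solutions of \eqref{hier} in $L^\infty_{[0,T)}\mathfrak{H}^{2/3}_m$ that agree at $t=0$ agree on $[0,T)$.
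\end{thm}

\begin{thm}[Uniqueness for the system]\label{thm:CSS}
Two $m$-equivariant mild solutions of \eqref{CSS} in $L^\infty_{[0,T)}H^{2/3}(\R^2)$ with the same initial datum coincide.
\end{thm}

For $m=0$ these are Theorems 1.1 and 1.2 of \cite{CS}. The case $m\ne0$ is not treated there, and it needs no additional argument here.

The collision term in \eqref{hier} has $2k$ summands, so iterating \eqref{mild} produces factorially many terms. For the Gross-Pitaevskii hierarchy, Erd\H{o}s, Schlein, and Yau \cite{ESY} controlled them with Feynman graphs, and Klainerman and Machedon \cite{KM} regrouped them with their board game. T.~Chen, Hainzl, Pavlovi\'c, and Seiringer \cite{CHPS} combined the board game with the quantum de Finetti theorem and an analysis of binary trees. The argument of \cite{CS}, the only earlier one we know for \eqref{hier}, uses all of \cite{CHPS} for one part of the expansion and a second board game analysis for the terms containing the field. Ammari, Liard, and Rouffort \cite{ALR} found a route that avoids the board game; see \cite{CHS} for a recent application. They pass to a Liouville equation on a Hilbert space and represent its solutions by measures on trajectories. Their theorem concerns a prescribed vector field, whereas the field in \eqref{hier} depends on the solution.

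Our proof uses neither an expansion nor a Liouville equation. We weigh a tensor product of free waves at time $t$ by the product of the Strichartz norms that its factors have left after time $t$. This weight decreases, and its rate of decrease bounds the collision term. By symmetry, each of $k+1$ particles accounts for a fraction $1/(k+1)$ of the decrease, and this cancels the number of summands. The external inputs are the quantum de Finetti theorem and the inequalities
\begin{equation}\label{inputs}
\|e^{it\Delta}f\|_{L^3_tL^6_x(\R\times\R^2)}\lesssim\|f\|_{L^2},\qquad
\|f\|_{L^6(\R^2)}\lesssim\|f\|_{H^{2/3}}
\end{equation}
of Strichartz and Sobolev \cite{Tao}. All three are also used in \cite{CS}.

Several ideas are borrowed. The use of the de Finetti theorem in quantum uniqueness problems comes from \cite{CHPS}. The splitting of the difference of the field terms is that of \cite{CS}, and the use of Hardy operators for \eqref{fields} follows \cite{LS,CS}. Absorbing a factor $k$ with a decreasing weight is the mechanism of the abstract Cauchy-Kovalevskaya theorem, whose application to hierarchies is described in \cite{Golse}. Our norm is atomic, in the manner of the $U^p$ spaces of Koch and Tataru \cite{KT}. What appears to be new is the choice of weight and the resulting bound, Theorem \ref{thm:IP}.

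\section{Proof of the Main Theorem}

\subsection{Setup}

Let $\gamma_1,\gamma_2$ be two solutions as in Theorem \ref{thm:main}. Denote their densities by $\rho_i$, and put $a_i=a_{\rho_i}$ and $\gamma^{(k)}=\gamma_1^{(k)}-\gamma_2^{(k)}$. We work on $[0,\tau]$, where $\tau<\min(1,T)$ will be chosen later. Constants, explicit or implicit, may depend on $g,m,M$, but never on $k$ or $\tau$.

Since $\gamma^{(k)}=\Tr_{k+1}\gamma^{(k+1)}$, the potential $a_1$ can be included in the collision operator. Subtracting the two equations \eqref{mild} gives
\begin{equation}\label{diff}
\gamma^{(k)}=\cD\cA_{a_1-a_2}\gamma_2^{(k)}+\cD\cC\gamma^{(k+1)},\qquad
\cC:=\cA_{a_1}\Tr_{k+1}-gB_{k+1}.
\end{equation}
We call the two terms the \emph{nonlinear part} and the \emph{interaction part}.

\subsubsection*{Weights}
Let $\|f\|_Y=\|f\|_{L^2}+\|f\|_{L^6}$. For $f\in L^2(\R^2)$ and $0\le s\le\tau$, define
\[
|f|_s=\Big(\int_s^{2\tau}\|e^{i(t-s)\Delta}f\|_Y^3\,dt\Big)^{1/3}.
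\]
By \eqref{inputs} and H\"older's inequality,
\begin{equation}\label{weights}
\tau^{1/3}\|f\|_{L^2}\le|f|_s\lesssim\|f\|_{L^2},\qquad
|f|_s\lesssim\tau^{1/3}\|f\|_{H^{2/3}},\qquad
|Vf|_s\lesssim\|V\|_{L^3}\|f\|_{L^6}.
\end{equation}
A $k$-particle \emph{product}, and its \emph{weight} at time $s$, are
\[
\Pi=\prod_{j=1}^kf_j(x_j)\overline{h_j(x_j')},\qquad
w_s(\Pi)=\prod_{j=1}^k|f_j|_s|h_j|_s,\qquad f_j,h_j\in L^2(\R^2).
\]
By a measure on products we mean a finite positive Borel measure on the lists of their $2k$ factors.

The operator $\cA_V$ turns a product into a sum of $2k$ products. In each of them, one $f_j$ is replaced by $Vf_j$ or one $h_j$ is replaced by $-\overline Vh_j$. If $\Pi$ is a $(k+1)$-particle product with factors in $Y$, and $\Pi'$ consists of its first $k$ pairs of factors, then
\begin{equation}\label{Bprod}
B_{k+1}\Pi=\cA_V\Pi',\qquad V=f_{k+1}\overline{h_{k+1}} .
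\end{equation}
Indeed, mollifying $\delta$ replaces $V$ by $\eta_n*V$, which tends to $V$ in $L^3$ and has no larger $L^3$ norm. The mollified operators are bounded on the trace class. By dominated convergence, $B_{k+1}$ can therefore be applied under an integral of products, provided that the bounds given by \eqref{weights} for the weights of the resulting products are integrable. The same holds for $\cA_V$ with $V\in L^3$, by truncating $V$. We verify this integrability each time we use it.

\subsubsection*{The norm}
A \emph{representation} of a family $\Gamma(t)$ of $k$-particle operators is a finite measure $\nu$ on pairs $(s,\Pi)$, with $s\in[0,\tau]$, such that
\[
\cost(\nu):=\int w_s(\Pi)\,d\nu<\infty,\qquad
\Gamma(t)=\int_{\{s\le t\}}U^{(k)}(t-s)\Pi\,d\nu\quad\text{for all }t\in[0,\tau].
\]
Let $\|\Gamma\|_{X_k}\in[0,\infty]$ be the infimum of the costs of all representations. It is homogeneous, and adding measures gives the triangle inequality. By \eqref{weights}, the integral above converges in trace norm and
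\begin{equation}\label{trace}
\Tr|\Gamma(t)|\le\tau^{-2k/3}\|\Gamma\|_{X_k}.
\end{equation}
Suppose finally that $F(s)=\int\Pi\,d\nu_s$ for almost every $s$, where $(\nu_s)$ is a measurable family of measures of bounded mass. Using the measure $d\nu_s\,ds$, with $-i$ absorbed into one factor, we get
\begin{equation}\label{duhamel}
\|\cD F\|_{X_k}\le\int_0^\tau\!\!\int w_s(\Pi)\,d\nu_s\,ds .
\end{equation}

\subsection{Proof Assuming the Main Estimates}

\begin{thm}\label{thm:NP}
There is a constant $L$ such that, with $\varepsilon=L\tau^{2/3}$ and for all $k\ge1$,
\[
\|\gamma^{(k)}\|_{X_k}\le\varepsilon^k,\qquad
\|\cD\cA_{a_1-a_2}\gamma_2^{(k)}\|_{X_k}\le\varepsilon^k\|\gamma^{(1)}\|_{X_1}.
\]
\end{thm}

\begin{thm}\label{thm:IP}
There is a constant $K\ge1$ such that, for all $k\ge1$ and every family $\Gamma(t)$ of symmetric $(k+1)$-particle operators with $\|\Gamma\|_{X_{k+1}}<\infty$,
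\[
\|\cD\cC\Gamma\|_{X_k}\le K\|\Gamma\|_{X_{k+1}}.
\]
\end{thm}

These are proved in \S\ref{sec:NP} and \S\ref{sec:IP}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\tau$ so small that $K\varepsilon\le1/3$, and put $b_k=K^k\|\gamma^{(k)}\|_{X_k}$. By \eqref{diff} and the two estimates,
\[
b_k\le3^{-k},\qquad b_k\le b_{k+1}+3^{-k}b_1 .
\]
Since $b_k\to0$, summing the second inequality over $k\ge n$ gives
\[
b_n\le b_1\sum_{k\ge n}3^{-k}\le\tfrac12b_1,\qquad n\ge1 .
\]
Taking $n=1$ shows that $b_1=0$, and then every $b_n$ is zero. By \eqref{trace}, the two solutions agree on $[0,\tau]$. The smallness required of $\tau$ depends only on $g,m,M$. We may therefore restart at time $\tau$ and cover $[0,T)$.
\end{proof}

\section{Estimate for the Nonlinear Part}\label{sec:NP}

\begin{thm}[Quantum de Finetti theorem \cite{St,HM}]\label{thm:dF}
Let $\cS$ be the set of density matrices on a separable Hilbert space $\mathcal H$, with the trace norm topology. For each $k\ge1$ let $\Gamma^{(k)}$ be a symmetric density matrix on $\mathcal H^{\otimes k}$, and suppose that $\Gamma^{(k)}=\Tr_{k+1}\Gamma^{(k+1)}$. Then there is a Borel probability measure $\mu$ on $\cS$ such that $\Gamma^{(k)}=\int\sigma^{\otimes k}\,d\mu(\sigma)$ for all $k$.
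\end{thm}

We need only the following consequence.

\begin{lem}\label{lem:dF}
For $i=1,2$ there is a measurable family $(\lambda_t)$ of probability measures on sequences $(\phi_j)_{j\ge1}$ in $L^2(\R^2)$ such that, for all $k$ and $t$,
\begin{equation}\label{mixture}
\gamma_i^{(k)}(t)=\int\prod_{j=1}^k\phi_j(x_j)\overline{\phi_j(x_j')}\,d\lambda_t,\qquad
\int\prod_{j=1}^k\|\phi_j\|_{H^{2/3}}^2\,d\lambda_t\le M^{2k}.
\end{equation}
\end{lem}

\begin{proof}
Apply Theorem \ref{thm:dF} at time $t$ to obtain $\mu_t$. The functions $\sigma\mapsto\prod_{j\le k}\langle\psi_j,\sigma\psi_j\rangle$ are closed under multiplication and generate the Borel sets of $\cS$. Their $\mu_t$-integrals are matrix elements of $\gamma_i^{(k)}(t)$, so they are measurable in $t$. By the monotone class theorem, $(\mu_t)$ is a measurable family.

Fix an orthonormal basis $(e_n)_{n\ge1}$. Draw $\sigma$ with law $\mu_t$. Then draw the $\phi_j$ independently, each equal to $2^{n/2}\sigma^{1/2}e_n$ with probability $2^{-n}$, and let $\lambda_t$ be their joint law. Given $\sigma$, the mean of $|\phi_j\rangle\langle\phi_j|$ is $\sigma$, which proves the identity in \eqref{mixture}. For the bound, test this identity against the $k$-th tensor power of $\min\{N,(1-\Delta)^{2/3}\}$, use \eqref{energy}, and let $N\to\infty$.
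\end{proof}

\begin{rem}\label{rem:diag}
The $\phi_j$ are almost surely $m$-equivariant, and evaluation at a point $x\ne0$ is bounded on $m$-equivariant $H^{2/3}$ functions. So \eqref{mixture} holds pointwise when no variable is at the origin. By \eqref{Bprod}, $B_{k+1}\gamma_i^{(k+1)}$ is then given by literal restriction of the kernel, as in \cite{CS}. The proof does not use this remark.
\end{rem}

By Lemma \ref{lem:dF} and \eqref{inputs}, the radial densities $\rho_i(t)$ satisfy $\|\rho_i(t)\|_{L^1}=1$ and $\|\rho_i(t)\|_{L^3}\lesssim1$. Lemma \ref{lem:field} below therefore gives
\begin{equation}\label{abounds}
\|a_i(t)\|_{L^3}\lesssim1,\qquad
\|a_1(t)-a_2(t)\|_{L^3}\lesssim\|\rho_1(t)-\rho_2(t)\|_{L^3}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:NP}]
Apply $\cA_V$ to the product in \eqref{mixture}. In each of the $2k$ resulting products, one factor is multiplied by $V$ or $-\overline V$, and the other $2k-1$ are unchanged. By \eqref{weights}, their weights add up to at most
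\[
C^k\tau^{(2k-1)/3}\|V\|_{L^3}\prod_{j=1}^k\|\phi_j\|_{H^{2/3}}^2 .
\]
By \eqref{Bprod}, the same bound applies to $B_{k+1}$ with $V=|\phi_{k+1}|^2$, for which $\|V\|_{L^3}\lesssim\|\phi_{k+1}\|_{H^{2/3}}^2$. These bounds are integrable by \eqref{mixture}. With a larger $C$, \eqref{duhamel} yields
\begin{equation}\label{crude}
\|\cD\cA_V\gamma_i^{(k)}\|_{X_k}\le C^k\tau^{(2k-1)/3}\|V\|_{L^1_{[0,\tau]}L^3_x},\qquad
\|\cD B_{k+1}\gamma_i^{(k+1)}\|_{X_k}\le C^k\tau^{(2k+2)/3}.
\end{equation}
The free terms in \eqref{mild} cancel in the difference $\gamma^{(k)}$. So \eqref{crude} with $V=a_i$, together with \eqref{abounds}, proves the first estimate.

For the second, let $\nu$ be any representation of $\gamma^{(1)}$. Taking the density of a trace class operator is a bounded linear map into $L^1$, so
\[
\rho_1(t)-\rho_2(t)=\int_{\{s\le t\}}e^{i(t-s)\Delta}f_1\;\overline{e^{i(t-s)\Delta}h_1}\,d\nu .
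\]
By H\"older's inequality, the integrand has norm at most $\tau^{1/3}|f_1|_s|h_1|_s$ in $L^1_{[s,\tau]}L^3_x$. Integrating in $\nu$, taking the infimum, and using \eqref{abounds}, we obtain
\[
\|a_1-a_2\|_{L^1_{[0,\tau]}L^3_x}\lesssim\tau^{1/3}\|\gamma^{(1)}\|_{X_1}.
\]
Now apply \eqref{crude} with $V=a_1-a_2$.
\end{proof}

\begin{rem}
At the corresponding point, \S3 of the arXiv version of \cite{CS} equates $\Tr|\gamma_1^{(1)}-\gamma_2^{(1)}|$ with the total variation of the difference of the two de Finetti measures. This identity fails in general. The equal mixture of two orthonormal states $e_1,e_2$ and the equal mixture of $(e_1\pm e_2)/\sqrt2$ have the same one-particle density matrix, but their de Finetti measures are mutually singular. The proof above never compares the two measures.
\end{rem}

\section{Estimate for the Interaction Part}\label{sec:IP}

\begin{proof}[Proof of Theorem \ref{thm:IP}]
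Let $\nu$ be a representation of $\Gamma$, and discard the products that have a zero factor. Since $\Gamma(t)$ is symmetric, permuting the $k+1$ pairs $(f_j,h_j)$ gives another representation with the same cost. After averaging, we may assume that $\nu$ is invariant under these permutations.

Fix $(s,\Pi)$. For $t\ge s$, write $f_j(t)=e^{i(t-s)\Delta}f_j$, $h_j(t)=e^{i(t-s)\Delta}h_j$, and $\Pi(t)=U^{(k+1)}(t-s)\Pi$. For $s\le t\le\tau$, set
\[
P(t)=w_t(\Pi(t)),\qquad
\alpha_j(t)=\frac{\|f_j(t)\|_Y}{|f_j(t)|_t},\qquad
\beta_j(t)=\frac{\|h_j(t)\|_Y}{|h_j(t)|_t},\qquad
q_j=\alpha_j^3+\beta_j^3 .
\]
We have $|f_j(t)|_t^3=\int_t^{2\tau}\|f_j(t')\|_Y^3\,dt'$, which is bounded away from zero on $[s,\tau]$, and likewise for $h_j$. Hence $P$ is absolutely continuous, and the product rule gives
\[
-P'=\frac13P\sum_{j=1}^{k+1}q_j,\qquad\text{so that}\qquad
\sum_{j=1}^{k+1}\int_s^\tau Pq_j\,dt\le3P(s)=3w_s(\Pi).
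\]
Integrate with respect to $\nu$. By invariance the $k+1$ terms on the left become equal, and therefore
\begin{equation}\label{share}
\int\!\!\int_s^\tau Pq_j\,dt\,d\nu\le\frac{3}{k+1}\cost(\nu),\qquad 1\le j\le k+1 .
\end{equation}

For almost every $t$ all factors of $\Pi(t)$ lie in $Y$. By \eqref{Bprod}, we then have $\cC\Pi(t)=\cA_W\Pi'(t)$, where
\[
W=a_1(t)\int_{\R^2}f_{k+1}(t)\overline{h_{k+1}(t)}\,dx-g\,f_{k+1}(t)\overline{h_{k+1}(t)} .
\]
By \eqref{abounds}, both terms have $L^3$ norm $\lesssim\|f_{k+1}(t)\|_Y\|h_{k+1}(t)\|_Y$. Thus $\cC\Pi(t)$ is a sum of $2k$ products. By the last inequality in \eqref{weights}, their weights at time $t$ add up to at most
\begin{equation}\label{amgm}
CP\sum_{j=1}^k(\alpha_j+\beta_j)\,\alpha_{k+1}\beta_{k+1}
\le\frac C3P\sum_{j=1}^k(q_j+2q_{k+1}),
\end{equation}
where we used $xyz\le\frac13(x^3+y^3+z^3)$. By \eqref{share}, the integral of \eqref{amgm} over $t\in[s,\tau]$ and $\nu$ is at most
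\[
\frac{3Ck}{k+1}\cost(\nu)\le3C\cost(\nu).
\]
In particular it is finite, so $\cC\Gamma(t)=\int_{\{s\le t\}}\cC\Pi(t)\,d\nu$ for almost every $t$. Now \eqref{duhamel} gives $\|\cD\cC\Gamma\|_{X_k}\le3C\cost(\nu)$, and we take the infimum over $\nu$.
\end{proof}

\section{Estimate for the Field}

\begin{lem}\label{lem:field}
If $\rho_1,\rho_2\in L^1\cap L^3(\R^2)$ are radial and $\|\rho_i\|_{L^1}\le Q$, then
\[
\|a_{\rho_1}-a_{\rho_2}\|_{L^3}\lesssim(|m|+Q)\|\rho_1-\rho_2\|_{L^3}.
\]
In particular, $\|a_{\rho_1}\|_{L^3}\lesssim(|m|+Q)\|\rho_1\|_{L^3}$.
\end{lem}

\begin{proof}
Consider the Hardy operators
\[
Hf(r)=\frac1{r^2}\int_0^rf(s)\,s\,ds=\int_0^1f(zr)\,z\,dz,\qquad
H^*f(r)=\int_r^\infty f(s)\frac{ds}s=\int_1^\infty f(zr)\frac{dz}z .
\]
Since $\|f(z\,\cdot)\|_{L^3}=z^{-2/3}\|f\|_{L^3}$, both are bounded on $L^3(\R^2)$ by Minkowski's inequality. Put $\rho=\rho_1-\rho_2$, and let $\Theta_i$ be the function $A_\theta$ associated with $\rho_i$. Then $|\Theta_i|\le Q$, and \eqref{fields} gives
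\[
a_{\rho_2}-a_{\rho_1}=\tfrac12(2m+\Theta_1+\Theta_2)H\rho+H^*\big((m+\Theta_1)\rho\big)+H^*\big((\Theta_1-\Theta_2)\rho_2\big).
\]
The first two terms obey the required bound. For the third, H\"older's inequality gives $|\Theta_1(s)-\Theta_2(s)|\lesssim s^{4/3}\|\rho\|_{L^3}$. By Minkowski's inequality, the $L^3$ norm of that term is at most a constant times
\[
\int_0^\infty\|\mathbf 1_{\{|x|<s\}}\|_{L^3}\,s^{4/3}\|\rho\|_{L^3}|\rho_2(s)|\frac{ds}s
\lesssim\|\rho\|_{L^3}\int_0^\infty|\rho_2(s)|\,s\,ds\lesssim Q\|\rho\|_{L^3}.
\]
The last assertion is the case $\rho_2=0$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. The same lemma reduces Theorem \ref{thm:CSS} to the standard Strichartz argument, with no normalization of the mass.

\begin{proof}[Proof of Theorem \ref{thm:CSS}]
Let $\phi_1,\phi_2$ be two solutions with the same datum, bounded by $M$ in $H^{2/3}$. Put $u=\phi_1-\phi_2$ and $V_i=a_{|\phi_i|^2}-g|\phi_i|^2$. Lemma \ref{lem:field} and \eqref{inputs} give $\|V_i\|_{L^3}\lesssim1$ and $\|V_1-V_2\|_{L^3}\lesssim\|u\|_{L^6}$. Hence $\|V_1\phi_1-V_2\phi_2\|_{L^2}\lesssim\|u\|_{L^6}$. By Duhamel's formula, Minkowski's inequality, and \eqref{inputs},
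\[
\|u\|_{L^3_{[0,\tau]}L^6_x}\lesssim\|u\|_{L^1_{[0,\tau]}L^6_x}\le\tau^{2/3}\|u\|_{L^3_{[0,\tau]}L^6_x}<\infty .
\]
So $u=0$ on an interval whose length depends only on $g,m,M$, and we iterate.
\end{proof}

\end{document}
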